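\documentclass[11pt]{article}
\usepackage[letterpaper, portrait, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\enc}{enc}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\zo}{\{0,1\}}
\newcommand{\pmset}{\{\pm 1\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
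\newcommand{\yes}{\mathrm{yes}}
\newcommand{\no}{\mathrm{no}}

\title{Testing Halfspaces over a Known Distribution\\ Can Be as Hard as Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a distribution on $\zo^n$ over which testing halfspaces, with a
constant distance parameter, requires $\Omega(n)$ queries. The bound holds for
algorithms that know the distribution exactly, have two-sided error, and may
adaptively query any point of the cube. It is optimal, since $O(n)$ random
examples suffice to learn. Earlier near-linear lower bounds all relied on hiding
the distribution from the tester. For a known distribution the best bound was
$\widetilde\Omega(\sqrt n)$, and it applied only to random examples. We also give
a known distribution on $\bR^n$ that requires $n^{1-o(1)}$ queries when every real
point may be queried, and we show that active testing has worst-case label
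complexity $\Theta(n/\epsilon)$ even with unlimited unlabelled data. The proofs
encode a system of linear equations, whose integer solutions are hard to
recognize, in the linear dependencies among the points of the support.
\end{abstract}

\section{Introduction}
A halfspace labels each point $x \in \bR^n$ according to the side of a hyperplane
on which it falls: it is a function of the form $\sign(\inn{w,x}-t)$. Under any
distribution, a halfspace can be learned to accuracy $\epsilon$ from
$O(n/\epsilon)$ random examples. \emph{Testing halfspaces} asks for much less
than learning does. The algorithm need only decide whether an unknown function $f$
is a halfspace or is \emph{$\epsilon$-far} from all halfspaces, meaning that each
of them disagrees with $f$ on a set of probability more than $\epsilon$. One can
always test by learning, at cost $O(n/\epsilon)$ \cite{GGR98,BHMZ20}, and the
central question is when one can do better.

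The known answers fall into two groups. Over the Gaussian distribution and the
uniform distribution on the cube, $\poly(1/\epsilon)$ queries suffice
\cite{MORS10}. Roughly $\sqrt n$ random examples suffice over the Gaussian
\cite{BBBY12} and, by a theorem of Harms \cite{Har19}, over every
rotation-invariant distribution. On the other hand, if the distribution is
arbitrary and \emph{unknown}, testing is essentially as expensive as learning
\cite{BFH21,CP22,CFHPS26}.

These results leave open where the difficulty comes from. The lower bounds choose
the distribution at random and use the fact that the tester sees too little of it.
They are consistent with the possibility that \emph{every} distribution has its own
tester using about $\sqrt n$ examples, or even a constant number of queries. They also
say nothing about the common situation in which unlabelled data is plentiful and
only labels are expensive. We show that knowing the distribution does not
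help in the worst case, even in combination with adaptive queries. In the
following statements a tester over $(\cX,\mu)$ may depend arbitrarily on $\mu$ and
may query any point of $\cX$ (Definition \ref{def:tester}).

\begin{theorem}
\label{thm:cube}
There is a constant $\epsilon_0>0$ such that, for every sufficiently large $n$,
there is a distribution $\mu$ on $\zo^n$ for which every $\epsilon_0$-tester for
halfspaces over $(\zo^n,\mu)$ makes $\Omega(n)$ queries.
\end{theorem}

A distribution-free tester must in particular work for $\mu$. So the theorem also
shows that distribution-free testing with queries on the cube has complexity
$\Theta(n)$ for small constant $\epsilon$. This removes the logarithmic factors from
the bound of Chen and Patel \cite{CP22}.

Queries in $\bR^n$ are more powerful than queries in the cube. The tester can take
arbitrary linear combinations of the points of the support, and it can use binary
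search to check them against each other to high precision. It still gains at most a
subpolynomial factor.

\begin{theorem}
\label{thm:real}
There is a constant $\epsilon_1>0$ such that, for every sufficiently large $n$,
there is a finitely supported distribution $\mu$ on $\bR^n$ for which every
$\epsilon_1$-tester for halfspaces over $(\bR^n,\mu)$ makes at least
$n\cdot 2^{-O((\log n)^{2/3}\log\log n)} = n^{1-o(1)}$ queries.
\end{theorem}

We do not know whether this bound can be improved to $\Omega(n)$. For testers that
see labels only on the support of the distribution, we obtain the optimal
dependence on both $n$ and $\epsilon$.

\begin{theorem}
\label{thm:epsilon}
Let $n$ be sufficiently large and let $0<\epsilon\le\epsilon_0/2$.
\begin{enumerate}
\item There is a distribution $\mu$ on $\zo^n$ for which every sample-based
$\epsilon$-tester uses $\Omega(n/\epsilon)$ labelled examples.
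\item There is a finitely supported distribution $\mu$ on $\bR^n$ for which every
$\epsilon$-tester that adaptively queries points in the support of $\mu$ makes
$\Omega(n/\epsilon)$ queries.
\end{enumerate}
\end{theorem}

The second part covers the \emph{active testing} model of \cite{BBBY12}, in which
the tester chooses which points of an unlabelled sample to label. However large
that sample is, the worst-case number of labels is $\Theta(n/\epsilon)$.

\subsection{Related Work}
For a known distribution and constant $\epsilon$, the strongest earlier lower
bounds that we are aware of are those of Balcan \emph{et al.} \cite{BBBY12} for the
Gaussian: $\widetilde\Omega(\sqrt n)$ random examples, and
$\widetilde\Omega(n^{1/3})$ labels in the active model. They ask what happens for
more general distributions. We know of no earlier bound that grows with $n$ for a
known distribution and unrestricted queries.

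For distribution-free testing with queries, Glasner and Servedio \cite{GS09}
proved a lower bound of $\widetilde\Omega(n^{1/5})$. It was raised to
$\widetilde\Omega(n^{1/3})$ by Chen and Xie \cite{CX16} and to
$\widetilde\Omega(n)$, on both the cube and $\bR^n$, by Chen and Patel
\cite{CP22}. For distribution-free testing from samples, Blais, Ferreira Pinto
Jr.\ and Harms \cite{BFH21} proved a bound of $\Omega(n/\log n)$, and Chen
\emph{et al.} \cite{CFHPS26} recently obtained the tight bound
$\Theta(n/\epsilon)$. Theorem \ref{thm:epsilon} shows that a single known
distribution already attains it. Chen \emph{et al.} \cite{CFHS26} show that
$\Omega(n^{2/3})$ samples are needed over Gaussians of unknown covariance.

We use several existing ideas. Our starting point is the theorem of Ben-Sasson,
Harsha and Raskhodnikova \cite{BHR05} that random low-density parity-check codes
are not locally testable. Section \ref{sec:system} proves an analogue for integer
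solutions of real equations. It uses unique-neighbour expansion \cite{SS96}, a
closure argument from proof complexity \cite{AR01}, and an inequality of Regev and
Stephens-Davidowitz \cite{RS17}. Theorem \ref{thm:real} uses the local testability
of tensor codes \cite{BS06,Vid15}. It also shifts a uniformly random point of a
large box, as in \cite{CFHPS26}. The second part of Theorem \ref{thm:epsilon}
hides labels among points in convex position, as in Dasgupta's lower bound for
active learning \cite{Das04}.

\section{Outline \& Sketch of the Construction}
Fix points $x_1,\dots,x_m \in \bR^n$. As $w$ varies, the vector
$(\inn{w,x_i})_{i}$ ranges over a subspace of $\bR^m$, say the kernel of a matrix
$A$. Suppose the label of each $x_i$, taken together with a few shifted copies of
it, asserts that $\inn{w,x_i}$ is very close to a small integer $b_i$. These labels
come from a halfspace if $Ab=0$. They are far from every halfspace if each real
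solution of the system differs noticeably from $b$ in a constant fraction of its
entries. The tester knows $A$, but must pay for each entry of $b$ that it reads.

In \S\ref{sec:system} we construct a sparse $A$ for which this problem is hard. By
expansion, a vector that violates just one equation is far from all real
solutions. On the other hand, $\Omega(m)$ queries are needed to distinguish a
discrete Gaussian vector satisfying every equation from one that violates a single
random equation. The Gaussian has constant width, which is why no logarithmic
factor is lost.

In \S\ref{sec:cube} we place this system in the cube. We choose points with the
required linear dependencies whose span contains no other nonzero point of the
cube, so that queries outside the span can be made uninformative. We then add a
gadget that forces any halfspace fitting the labels to reproduce the values $b_i$
to inverse-polynomial accuracy.

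In $\bR^n$ the tester can query anywhere in the span, so \S\ref{sec:real} uses a
different subspace, one generated by vectors of small support. We add to $w$ a very
large random combination of a few of these generators. This leaves most of the support
unaffected. It drowns out every query except those that are short linear
combinations of support points, and these reveal too little.

\section{Preliminaries and Notation}
\label{sec:prelim}
Propositions \ref{prop:rs} and \ref{prop:tensor} are known. The appendix proves
them in the form that we need.

We write $e_j$ for the standard basis vectors, $\one$ for the all-ones vector, and
$b_Q$ for the restriction of a vector $b$ to a set $Q$ of coordinates. The
\emph{weight} of a vector is its number of nonzero entries. For $\theta \in
\bR/\bZ$, $\|\theta\|$ is the distance from $\theta$ to the nearest integer. We set
$\sign(0)=1$ and $\dist_\mu(f,g)=\bP_{x\sim\mu}[f(x)\ne g(x)]$.

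\begin{definition}[Testers]
\label{def:tester}
Let $\mu$ be a distribution on $\cX\subseteq\bR^n$. An \emph{$\epsilon$-tester for
halfspaces over $(\cX,\mu)$} is a randomized algorithm, which may depend on $\mu$,
that adaptively queries a measurable function $f:\cX\to\pmset$. It accepts with
probability at least $2/3$ if $f$ is a halfspace. It rejects with probability at
least $2/3$ if $\dist_\mu(f,h)>\epsilon$ for all halfspaces $h$. It is
\emph{sample-based} if its queries are independent draws from $\mu$.
\end{definition}

Such a tester can draw from $\mu$ by itself, so a labelled example costs one query.
Repetition reduces the error probability to any constant at the cost of a constant
factor. A lower bound in one dimension holds in all larger dimensions, by adding
coordinates that are zero under $\mu$ and ignored by the functions.

\subsection{Gaussians on Lattices}
Given $s>0$, write $\rho(x)=e^{-\pi\|x\|_2^2/s^2}$ and $\rho(S)=\sum_{x\in
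S}\rho(x)$. The \emph{discrete Gaussian of width $s$} on $\bZ^m$ gives each point
probability proportional to $\rho$. Its coordinates are independent.

\begin{proposition}[\cite{RS17}]
\label{prop:rs}
For any lattice $\Lambda\subset\bR^m$, of any rank, and any $x,y\in\bR^m$,
\[
\rho(\Lambda+x+y)+\rho(\Lambda+x-y)\ \ge\
2\,\rho(\Lambda+x)\,\frac{\rho(\Lambda+y)}{\rho(\Lambda)} \,.
\]
\end{proposition}

\subsection{Two Combinatorial Facts}
\begin{proposition}[\cite{Erd45}]
\label{prop:erdos}
Given $N$ real numbers, each larger than $\omega>0$, the sum of a uniformly random
subset lies in any fixed interval of length $\omega$ with probability at most
$\binom{N}{\lfloor N/2\rfloor}2^{-N}\le N^{-1/2}$.
\end{proposition}

\begin{proposition}[\cite{Sau72,She72}]
\label{prop:sauer}
If $S\subseteq\zo^m$ and $|S|>\sum_{i<L}\binom mi$, then there are $L$ coordinates
on which the members of $S$ take all $2^L$ patterns.
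\end{proposition}

We will also use the standard estimate $\sum_{i\le m/10}\binom mi\le 2^{0.47m}$.

\subsection{Tensor Codes}
The elements of $[k]^t$ are called \emph{cells}. A \emph{line} is a set of $k$ cells
obtained by fixing all coordinates but one. For a subspace $\cC\subseteq\bR^k$, the
tensor power $\cC^{\otimes t}$ consists of the arrays in $\bR^{[k]^t}$ whose
restriction to every line is in $\cC$. If the nonzero vectors of $\cC$ have weight
at least $h$, then those of $\cC^{\otimes t}$ have weight at least $h^t$.

\begin{proposition}[\cite{BS06,Vid15}]
\label{prop:tensor}
Let $t\ge2$ and $1\le h\le k$, and suppose the nonzero vectors of $\cC$ have weight at
least $h$. If the restriction of an array is in $\cC$ on all but $z$ lines, then the
array differs from some member of $\cC^{\otimes t}$ in at most
$k^2(3t^2)^t(k/h)^{t^2}z$ cells.
\end{proposition}

\section{A Linear System That Is Hard to Check}
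\label{sec:system}
The next lemma lists the properties that we need from the system. We first show how
they are used, and prove the lemma in \S\ref{sec:matrix}.

\begin{lemma}
\label{lem:matrix}
There are constants $\delta\in(0,1)$ and integers $s,C\ge2$ such that, for every
sufficiently large $m_*$, there is a nonnegative integer $r\times m$ matrix $A$
with $m_*\le m\le 3m_*$ and the following properties.
\begin{enumerate}
\item[(A1)] Every column sums to at most $11$ and every row sums to at most $C$.
\item[(A2)] For every nonempty set $Y$ of at most $\delta m$ columns, more than $|Y|$
rows have exactly one nonzero entry in the columns $Y$.
\item[(A3)] The real kernel $\ker A$ is spanned by $m$ vectors in $\bZ^m\cap[-C,C]^m$.
\item[(A4)] Let $\xi$ be the discrete Gaussian of width $s$ on $\bZ^m$. Then
$\bE[\xi_i^2]\le s^2$ and $\max_z\bP[A\xi=z]=\bP[A\xi=0]\ge C^{-m}$. For every set $Q$
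of at most $\delta m$ columns, at least half of the rows $j$ satisfy
\[
\bP[A\xi=e_j\mid \xi_Q=0]\ \ge\ \tfrac14\,\bP[A\xi=0\mid\xi_Q=0] \,.
\]
\item[(A5)] The map $x\mapsto Ax$ takes at most $2^{m/2}$ values on $\zo^m$.
\end{enumerate}
\end{lemma}

\subsection{One Violated Equation Is Hard to Repair}
\begin{lemma}
\label{lem:spread}
There is an integer constant $\kappa\ge 1$ such that every $d\in\bR^m$ with $Ad=\pm e_j$
has more than $\delta m$ entries of absolute value at least $m^{-\kappa}$.
\end{lemma}
\begin{proof}
Let $Y_l=\{i:|d_i|\ge C^{-l}\}$. Row $j$ and (A1) show that $Y_1\neq\emptyset$.
Suppose $|Y_l|\le\delta m$. By (A2), at least $|Y_l|$ rows other than $j$ have exactly
one nonzero entry in $Y_l$. In such a row, that entry contributes a term of absolute
value at least $C^{-l}$ to $Ad$, and the remaining terms must cancel it. The row sums
to at most $C$, so it has a nonzero entry in $Y_{l+1}\setminus Y_l$. Each column
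meets at most $11$ rows, and therefore $|Y_{l+1}|\ge\frac{12}{11}|Y_l|$. It follows
that $|Y_l|>\delta m$ for some $l=O(\log m)$.
\end{proof}

\subsection{One Violated Equation Is Hard to Find}
Fix an integer constant $B\ge C+2$ with $2C(s/B)^{\delta}\le 1/100$.

\begin{definition}[Solutions and Near Misses]
A vector $b\in\bZ^m$ is a \emph{solution} if $Ab=0$. It is a \emph{near miss} if
$Ab=\pm e_j$ for some $j$ and at most $\delta m/2$ of its entries exceed $B$ in
absolute value.
\end{definition}

\begin{lemma}
\label{lem:hard}
No randomized algorithm that adaptively reads at most $\delta m$ entries of
$b\in\bZ^m$ accepts every solution, and rejects every near miss, with probability at
least $0.99$.
\end{lemma}
\begin{proof}
Let $\Lambda_0=\ker A\cap\bZ^m$, and define two measures on $\bZ^m$:
\[
\nu_\yes(S)=\frac{\rho(S\cap\Lambda_0)}{\rho(\Lambda_0)} \,,\qquad
\nu_\no(S)=\frac{1}{2r}\sum_{j=1}^r
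\frac{\rho(\{b\in S: Ab\in\{e_j,-e_j\}\})}{\rho(\Lambda_0)} \,.
\]
The first is a probability measure on solutions. By (A4) the second has total mass
at most $1$. By (A4) and Chebyshev's inequality, the mass that $\nu_\no$ gives to
vectors other than near misses is at most
\[
\frac{\bP[\,|\xi_i|>B\text{ for more than }\delta m/2\text{ indices }i\,]}{\bP[A\xi=0]}
\le 2^m(s^2/B^2)^{\delta m/2}\,C^m\le 0.01 \,.
\]

Fix the coins of the algorithm. Its possible runs partition $\bZ^m$ into sets of the
form $S=\{b:b_Q=b^0_Q\}$ with $|Q|\le\delta m$. We claim that each of them satisfies
\begin{equation}
\label{eq:leaf}
\nu_\no(S)\ge\nu_\yes(S)/8 \,.
\end{equation}
We may assume that $S$ contains a solution, and take $b^0$ to be one. Let
$\Lambda=\{v\in\Lambda_0:v_Q=0\}$, so that $S\cap\Lambda_0=\Lambda+b^0$. By (A4), for at
least $r/2$ rows $j$ there is $d\in\bZ^m$ with $d_Q=0$, $Ad=e_j$ and
$\rho(\Lambda+d)\ge\rho(\Lambda)/4$. The vectors of $S$ with $Ab=\pm e_j$ form the two
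cosets $\Lambda+b^0\pm d$. By Proposition \ref{prop:rs} their total $\rho$-mass is at
least $\rho(\Lambda+b^0)/2$. Summing over these rows gives \eqref{eq:leaf}.

Let $\mathrm{acc}(b)$ be the probability that the algorithm accepts $b$. Sum
\eqref{eq:leaf} over the accepting runs and average over the coins. For an algorithm
as in the statement, this gives $\int \mathrm{acc}\,d\nu_\no\ge0.99/8$. But since it
rejects near misses, $\int \mathrm{acc}\,d\nu_\no\le 0.01+0.01$, a contradiction.
\end{proof}

\subsection{Constructing the Matrix}
\label{sec:matrix}
We now prove Lemma \ref{lem:matrix}. Let $D$ be a large integer constant, let $s$ be
a large integer depending on $D$, and let $r_0=\lceil 2m_*/D\rceil$ and
$\beta=10^{-4}/\sqrt D$. Choose a random $r_0\times Dr_0$ matrix $A_0$ with independent
columns $a_i$. Each column is the sum of $10$ or $11$ independent uniformly random
standard basis vectors, the number being decided by a fair coin. For a set $X$ of
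columns, let $N(X)$ be the set of rows in which some column of $X$ is nonzero. Call a
coordinate of $\theta\in(\bR/\bZ)^{r_0}$ \emph{large} if $\|\theta_j\|>1/6$.

\begin{claim}
\label{clm:random}
With positive probability, both of the following hold.
\begin{enumerate}
\item Every set $X$ of at most $\beta r_0$ columns has $|N(X)|\ge7|X|$.
\item If $\theta$ has at least $100r_0/D$ large coordinates, then at least $25r_0$
columns satisfy $\|\inn{a_i,\theta}\|\ge1/20$.
\end{enumerate}
\end{claim}
\begin{proof}
If the first statement fails for a set of size $x$, then among the first $10$ draws of
each of its columns, at least $3x$ in total repeat an earlier row. The probability
that this happens for some set of size $x\le\beta r_0$ is at most
\[
(eDr_0/x)^x\,2^{10x}\,(10x/r_0)^{3x}\le(3\cdot10^6D\beta^2)^x=0.03^x \,.
\]
These bounds sum to less than $0.04$.

For the second statement, round each coordinate of $\theta$ to the nearest multiple of
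$1/200$. The resulting $\theta'$ has at least $100r_0/D$ coordinates with
$\|\theta'_j\|>0.16$. Fix such a $\theta'$, and generate a column by drawing $11$ rows
and then tossing the coin to decide whether to keep the last. With probability at
least $100/D$ the last row has $\|\theta'_j\|>0.16$. In that case at least one outcome
of the coin gives $\|\inn{a_i,\theta'}\|>0.08$. So the expected number of columns with
this property is at least $50r_0$, and by the Chernoff bound there are fewer than
$25r_0$ with probability at most $e^{-50r_0/8}$. A union bound over the at most
$200^{r_0}$ choices of $\theta'$ leaves failure probability $o(1)$. Finally, rounding
changes $\inn{a_i,\theta}$ by at most $11/400$, and $0.08-11/400>1/20$.
\end{proof}

Fix such a matrix $A_0$. Call a symmetric integer random variable $\zeta$
\emph{smooth} if $\bE[\zeta^2]\le s^2$ and the function $\phi(u)=\bE[\cos(2\pi
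u\zeta)]$ is nonnegative everywhere and at most $e^{-s}$ when $\|u\|\ge1/20$. For
large $s$ we have two examples. The first is the discrete Gaussian of width $s$, for
which Poisson summation gives
\[
\phi(u)=\sum_{l\in\bZ}e^{-\pi s^2(u+l)^2}\Big/\sum_{l\in\bZ}e^{-\pi s^2l^2} \,.
\]
The second is the \emph{lazy walk}, a sum of $s^2$ independent steps equal to $-1,0,1$
with probabilities $\frac14,\frac12,\frac14$. It has $\phi(u)=\cos^{2s^2}(\pi u)$ and
is bounded by $s^2$.

\begin{claim}
\label{clm:fourier}
Let $R$ be a set of rows and $Q$ a set of at most $r_0$ columns. Let $\xi$ be zero on
$Q$, with independent copies of a smooth variable elsewhere, and put
$P(z)=\bP[(A_0\xi)_R=z]$. Then $\max_zP(z)=P(0)\ge(300Ds)^{-r_0}$, and $P(e_j)\ge
P(0)/4$ for all but at most $1200r_0/D$ rows $j\in R$.
\end{claim}
\begin{proof}
Extend $\theta\in(\bR/\bZ)^R$ by zeros to all rows, and let
$\Phi(\theta)=\prod_{i\notin Q}\phi(\inn{a_i,\theta})\ge0$. By Fourier inversion,
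\[
P(z)=\int\Phi(\theta)\cos(2\pi\inn{z,\theta})\,d\theta\le P(0) \,.
\]
By Markov's inequality, $\|A_0\xi\|_1\le22Dsr_0$ with probability at least $1/2$. There
are at most $2^{r_0}\binom{22Dsr_0+r_0}{r_0}\le(126Ds)^{r_0}$ integer vectors with
this bound on their norm, so $P(0)\ge(300Ds)^{-r_0}$.

Now draw $\theta$ from the probability density $\Phi/P(0)$, so that
$P(e_j)/P(0)=\bE[\cos(2\pi\theta_j)]$. By Claim \ref{clm:random}, the probability that
$\theta$ has at least $100r_0/D$ large coordinates is at most
$e^{-24sr_0}(300Ds)^{r_0}\le100/D$. The expected number of large coordinates is thus
at most $200r_0/D$. Hence all but at most $1200r_0/D$ coordinates are large with
probability at most $1/6$. For each of these,
$\bE[\cos(2\pi\theta_j)]\ge\frac56\cdot\frac12-\frac16=\frac14$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:matrix}]
Let $F_0$ consist of the rows with sum greater than $D^2$, together with the rows $j$ for
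which $A_0d=e_j$ has no integer solution with $\|d\|_\infty\le s^2$. There are at most
$11r_0/D$ rows of the first kind. There are at most $1200r_0/D$ of the second, by Claim
\ref{clm:fourier} applied to the lazy walk, all rows, and $Q=\emptyset$. For large
$D$ we therefore have $7|F_0|\le\beta r_0/2$.

Let $X$ be a largest set of columns with $|X|\le\beta r_0$ and $|N(X)\setminus
F_0|\le6|X|$. By Claim \ref{clm:random}, $7|X|\le6|X|+|F_0|$, so $|X|\le|F_0|$. Thus
$F=F_0\cup N(X)$ has size at most $7|F_0|$. Obtain $A$ from $A_0$ by deleting the rows
$F$ and the columns $X$. At least half of the rows and half of the columns remain, so
$m_*\le m\le3m_*$. Note that the deleted columns are zero on the remaining rows. Set
$\delta=\beta/(2D)$ and $C=\max\{D^2,\,1+11s^2,\,300Ds\}$. Property (A1) is immediate.

\emph{(A2).} We have $|X\cup Y|\le\beta r_0$, so the maximality of $X$ gives
$|N(Y)\setminus F|>6|Y|$. If $u$ of these rows have exactly one nonzero entry in $Y$,
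then counting entries gives $11|Y|\ge2|N(Y)\setminus F|-u$. Hence $u>|Y|$.

\emph{(A3).} For each remaining row $j$ there is an integer vector $d^{(j)}$ with
$Ad^{(j)}=e_j$ and $\|d^{(j)}\|_\infty\le s^2$. The vectors
$g^{(i)}=e_i-\sum_jA_{ji}d^{(j)}$ lie in $\ker A$ and have entries bounded by
$1+11s^2$. Every $v\in\ker A$ equals $\sum_iv_ig^{(i)}$.

\emph{(A4).} Apply Claim \ref{clm:fourier} to the discrete Gaussian, with $R$ the set
of remaining rows. For large $D$ we have $1200r_0/D\le r/2$.

\emph{(A5).} For $x\in\zo^m$, the vector $Ax$ is nonnegative and integral with sum at most
$11Dr_0$. There are at most $(e(11D+1))^{r_0}\le2^{Dr_0/4}\le2^{m/2}$ such vectors.
\end{proof}

\section{A Lower Bound over the Hypercube}
\label{sec:cube}
Throughout this section, $A$ is the matrix of Lemma \ref{lem:matrix} and $m$ is
sufficiently large.

\subsection{Realizing the System in the Cube}
We write each variable as a difference of two sums of $B$ new variables. Let
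$I=[m]\times\{+,-\}\times[B]$, and define $\sigma:\bR^I\to\bR^m$ and a subspace $W$ by
\[
\sigma(c)_i=\sum_{k=1}^B c_{i,+,k}-\sum_{k=1}^B c_{i,-,k} \,,\qquad
W=\{c\in\bR^I:A\sigma(c)=0\} \,.
\]
Note that $\one\in\ker\sigma\subseteq W$. We refer to the coordinates $(i,+,\cdot)$ and
$(i,-,\cdot)$ as the two \emph{groups} of $i$.

\begin{lemma}
\label{lem:embed}
For some $n_1=O(m)$ there are distinct nonzero points $x_\alpha\in\zo^{n_1}$,
$\alpha\in I$, such that
\begin{enumerate}
\item $\{(\inn{w,x_\alpha})_{\alpha\in I}:w\in\bR^{n_1}\}=W$; and
\item the only points of $\zo^{n_1}$ in the linear span of the $x_\alpha$ are $0$ and
the $x_\alpha$ themselves.
\end{enumerate}
\end{lemma}
\begin{proof}
We list some vectors in $W\cap\zo^I$. The list begins with $\one$ and the \emph{pair
vectors} $e_{i,+,k}+e_{i,-,l}$. The pair vectors span $\ker\sigma$. Next let $g$ range over
the vectors of (A3) and their negatives. Since $B\ge C+2$, we can write
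$g_i=g_i^+-g_i^-$ with integers $1\le g_i^\pm\le B-1$. Take the vector with ones in the first
$g_i^\pm$ positions of each group $(i,\pm,\cdot)$ and zeros elsewhere. Add to the list the
$B$ vectors obtained by cyclically shifting all of its groups by the same amount, and call
them the \emph{lifts} of $g$. Each lift $c$ has $\sigma(c)=g$, and every coordinate takes both
values $0$ and $1$ among the lifts of $g$.

The list has length $n_1=1+B^2m+2Bm$ and spans $W$. Let $x_\alpha$ be the sequence of
$\alpha$-th entries of the listed vectors. This gives the first statement. The
pair vectors show that the $x_\alpha$ are distinct and nonzero.

Suppose $y=\sum_\alpha\lambda_\alpha x_\alpha\in\zo^{n_1}$, that is,
$\inn{\lambda,c}\in\zo$ for every listed $c$. In particular the matrix
$M_i(k,l)=\lambda_{i,+,k}+\lambda_{i,-,l}$ has entries in $\zo$. Then $\lambda$ is
constant on one of the two groups of $i$, since otherwise $M_i$ would have three
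distinct entries. So the ones of $M_i$ form a union of full rows or a union of full columns,
and the number of these is the trace of $M_i$. The traces sum to
$\inn{\lambda,\one}\in\zo$. Hence there is at most one such row or column among all
the $M_i$. This means that for some $\lambda^0\in\{0\}\cup\{e_\alpha:\alpha\in I\}$, the
vector $\lambda-\lambda^0$ is orthogonal to the pair vectors, and so to $\ker\sigma$.

It follows that $\inn{\lambda-\lambda^0,c}$ has a common value $\gamma_g$ on the lifts
$c$ of $g$, and that $\gamma_{-g}=-\gamma_g$. If $\lambda^0=0$, then $\gamma_g$ and
$-\gamma_g$ both lie in $\zo$. If $\lambda^0=e_\alpha$, then $\gamma_g$ and $\gamma_g+1$
both lie in $\zo$. In either case $\gamma_g=0$. So $\lambda-\lambda^0$ is orthogonal to
the whole list, and $y$ is $0$ or $x_\alpha$.
\end{proof}

By the second statement we can fix $w_0\in\bR^{n_1}$ that is orthogonal to every
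$x_\alpha$ and to no other nonzero point of $\zo^{n_1}$.

\subsection{The Distribution and the Functions}
Let $J=3\kappa+1$, with $\kappa$ from Lemma \ref{lem:spread}, and let
$\omega_j=(4m)^{-j}$. The domain is $\zo^{n_1}\times\zo^{n_2}$, where $n_2=O(m)$. The
standard basis vectors of the second factor are named $a_0,\dots,a_J$ and, for $0\le j<J$,
$o_j,o'_j,u_{j,1},\dots,u_{j,m}$. Define a linear form $\psi$ on $\bR^{n_2}$ by
\[
\psi(a_j)=\omega_j \,,\qquad \psi(o_j)=-\omega_j \,,\qquad
\psi(u_{j,k})=2\omega_{j+1} \,,\qquad \psi(o'_j)=-2\omega_{j+1} \,.
\]

Encode $b\in\bZ^m$ as a vector $c\in\bZ^I$ with $\sigma(c)=b$ as follows. If
$|b_i|\le B$, put $|b_i|$ ones at the start of the group of $i$ that has the sign of $b_i$.
Otherwise set $c_{i,+,1}=b_i$. All remaining entries are zero. Define
\[
f_b(y,z)=\begin{cases}
\sign(c_\alpha-1-\omega_J+\psi(z)) & \text{if } y=x_\alpha,\\
\sign(\psi(z)) & \text{if } y=0,\\
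\sign(\inn{w_0,y}) & \text{otherwise.}
\end{cases}
\]
Each value of $f_b$ can be computed by reading at most one entry of $b$.

\begin{definition}[The Distribution $\mu$]
Choose one of the following $2J+1$ types uniformly at random, generate a pair of points of
that type, and output a uniformly random member of the pair.
\begin{itemize}
\item \emph{Value pairs:} $(x_\alpha,\eta a_0)$ and $(x_\alpha,\eta a_0+a_J)$, for
uniform $\alpha\in I$ and $\eta\in\zo$.
\item \emph{Lower pairs of level $j<J$:} $(0,o'_j+a_{j+1})$ and $(0,o'_j+u_{j,k})$, for
uniform $k\in[m]$.
\item \emph{Upper pairs of level $j<J$:} $(0,o_j+u)$ and $(0,o_j+u+a_j)$, where $u$ is
the sum of a uniformly random subset of $u_{j,1},\dots,u_{j,m}$.
\end{itemize}
\end{definition}

The distribution does not depend on $b$. The function $f_b$ labels every lower pair
$(-1,+1)$. It does the same for every upper pair, because $0\le\psi(u)\le\omega_j/2$. If
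$c_\alpha\in\zo$, then it also labels the value pair with $\eta=1-c_\alpha$ by $(-1,+1)$. We call
this pair the \emph{critical pair} of $\alpha$.

\begin{lemma}
\label{lem:reduction}
Let $\epsilon_0=\delta/(16B(2J+1))$. If $b$ is a solution then $f_b$ is a halfspace. If
$b$ is a near miss then $\dist_\mu(f_b,h)>\epsilon_0$ for every halfspace $h$.
\end{lemma}
\begin{proof}
\textbf{Solutions:} Here $c-(1+\omega_J)\one\in W$, so by Lemma \ref{lem:embed} some $w$ has
$\inn{w,x_\alpha}=c_\alpha-1-\omega_J$ for all $\alpha$. For large $\lambda$ we have
$f_b(y,z)=\sign(\inn{\lambda w_0+w,y}+\psi(z))$ on the whole cube.

\textbf{Near misses:} Suppose $h(y,z)=\sign(\inn{w,y}+\psi'(z)-t)$, with $\psi'$ linear,
satisfies $\dist_\mu(f_b,h)\le\epsilon_0$. Say that $h$ \emph{fits} a pair if it agrees
with $f_b$ on both points. For each type, $h$ fails to fit a random pair of that type with
probability at most $2(2J+1)\epsilon_0=\delta/(8B)<1/2$. There are $4Bm$ value pairs, so
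$h$ fits all but at most $\delta m/2$ of them. Call $i\in[m]$ \emph{good} if $|b_i|\le B$ and
$h$ fits the critical pair of every $\alpha$ in the two groups of $i$. All but at most $\delta m$
indices are good.

Write $\omega'_j=\psi'(a_j)$. These numbers are positive, because $h$ fits some critical pair
and some upper pair of each level. We show that they decrease quickly. By the lower pairs
of level $j$, at least $m/2$ indices $k$ have $\psi'(u_{j,k})>\omega'_{j+1}$. By the upper
pairs, $\psi'(u)$ lies in a fixed interval of length $\omega'_j$ with probability at least
$1/2$. Cover this interval by intervals of length $\omega'_{j+1}$. Conditioning on the choices
for the other indices $k$ and applying Proposition \ref{prop:erdos}, we get
\[
\lceil\omega'_j/\omega'_{j+1}\rceil\cdot\sqrt{2/m}\ \ge\ 1/2 \,.
\]
So $\omega'_j/\omega'_{j+1}\ge m^{1/3}$ for large $m$, and therefore
$\omega'_J/\omega'_0\le m^{-\kappa-1/3}$.

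Define $c'_\alpha=1+(\inn{w,x_\alpha}-t)/\omega'_0$. Then $c'\in W$, by Lemma
\ref{lem:embed} and because $\one\in W$. If $h$ fits the critical pair of $\alpha$, then
\[
-\omega'_J\le\inn{w,x_\alpha}-t+(1-c_\alpha)\omega'_0<0 \,,
\]
and so $|c'_\alpha-c_\alpha|\le m^{-\kappa-1/3}$. Let $d=\sigma(c-c')$. For every good $i$ we have
$|d_i|\le2Bm^{-\kappa-1/3}<m^{-\kappa}$. But $Ad=Ab$ is a standard basis vector up to sign, which
contradicts Lemma \ref{lem:spread}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Choose $m_*=\Theta(n)$ so that $n_1+n_2\le n$. Given an $\epsilon_0$-tester with $q$
queries, reduce its error probability to $1/100$ and run it on $f_b$. This reads $O(q)$
entries of $b$. By Lemma \ref{lem:reduction} it accepts solutions and rejects near misses. Lemma
\ref{lem:hard} gives $q=\Omega(m)=\Omega(n)$.
\end{proof}

\subsection{The Dependence on \texorpdfstring{$\epsilon$}{epsilon}}
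\begin{proof}[Proof of Theorem \ref{thm:epsilon}]
Both constructions below have dimension $O(m)$, so we may again take $m=\Theta(n)$. We use
the following consequence of Lemma \ref{lem:hard}. Suppose an algorithm distinguishes solutions
from near misses with error probability $1/200$, and reads at most $E$ entries in
expectation on every input. Then $E>\delta m/200$, since otherwise we could stop it after
$\delta m$ entries and apply Markov's inequality. In each part, consider a tester with $q$ queries
and error probability $1/200$.

\textbf{Part 1:} Draw from $\mu$ with probability $\epsilon/\epsilon_0$, and otherwise output
the origin. For a near miss $b$, the function $f_b$ is $\epsilon$-far from all halfspaces under this
distribution. The origin always has label $+1$, so $q$ examples can be generated by reading at most
$q\epsilon/\epsilon_0$ entries of $b$ in expectation. Hence $q=\Omega(n/\epsilon)$.

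\textbf{Part 2:} Let $K=\lfloor\epsilon_0/(2\epsilon)\rfloor\ge 1$. For $x=(y,z)$ in the support of $\mu$,
let its \emph{index} $\iota(x)$ be $\alpha$ if $y=x_\alpha$, and $0$ if $y=0$. The new distribution
is that of
\[
p(x,\eta,a)=\big(\eta\cdot(x,1),\ e_{\iota(x)}\otimes(1,a,a^2)\big)
\in\bR^{n_1+n_2+1}\times\bR^{3(|I|+1)} \,,
\]
where $x\sim\mu$, and $\eta\in\pmset$ and $a\in[K]$ are uniform. Given a \emph{key}
$k\in[K]^{I\cup\{0\}}$, label this point $\eta f_b(x)$ if $a=k_{\iota(x)}$, and $-1$ otherwise.

If $b$ is a solution, write $f_b(x)=\sign(\inn{w,(x,1)})$ with the inner product never zero on
the cube. For large $\lambda$ the labels equal
$\sign(\eta\inn{w,(x,1)}-\lambda(a-k_{\iota(x)})^2)$, which is a halfspace in $p$.

Now let $b$ be a near miss, and consider any halfspace in $p$, with weights $w'$ on the first block.
If it labels both points $p(x,\pm1,k_{\iota(x)})$ correctly, then subtracting its two affine values
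gives $\sign(\inn{w',(x,1)})=f_b(x)$. By Lemma \ref{lem:reduction}, its error is therefore greater than
$\epsilon_0/(2K)\ge\epsilon$.

Simulate the tester with a uniformly random key. Say that an index $\iota$ is \emph{opened} once it is
queried with $a=k_\iota$. The simulation reads at most one entry of $b$ per opened index. At most
$2q/K$ indices are queried $K/2$ or more times. A query to an unopened index that has had fewer than
$K/2$ earlier queries opens it with conditional probability at most $2/K$. So at most $4q/K$ entries
are read in expectation, and $q=\Omega(Km)=\Omega(n/\epsilon)$.
\end{proof}

\section{A Lower Bound for Arbitrary Real Queries}
\label{sec:real}
Let $n$ be large and $t=\lceil(\log n)^{1/3}\rceil$. Let $k$ be the largest multiple of $10t$
with $k^{t+2}\le n$, so that $k=2^{\Theta((\log n)^{2/3})}$. Put
\[
N=k^t \,,\qquad h=k/(10t) \,,\qquad \Delta=h^t \,.
\]
Let $H\subseteq\bR^k$ be the space of evaluations on $[k]$ of polynomials of degree less than $h$.
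Such a polynomial can take any values at any $h$ points, so the nonzero vectors of $\cC=H^\perp$ have
weight greater than $h$. For each line $\ell$ of $[k]^t$, let $H_\ell$ be the copy of $H$ supported on
$\ell$, and let $V=\sum_\ell H_\ell$. Then
\[
V^\perp=\cC^{\otimes t} \qquad\text{and}\qquad \dim V\le tk^{t-1}h=N/10 \,.
\]

\subsection{Two Random Integer Arrays}
Some $d_0\in\zo^{[k]^t}$ differs from every member of $V$ in more than $N/10$ cells. Indeed, a subspace
of dimension at most $N/10$ contains at most $2^{N/10}$ Boolean vectors. Applying this to the projections
of $V$ onto sets of $9N/10$ cells, at most $\binom{N}{N/10}2^{N/10}2^{N/10}<2^N$ Boolean arrays fail the
condition. Fix such a $d_0$ and let $d=(k!)^td_0$, which is equally far from $V$. On any small set of cells,
however, $d$ agrees with a member of $V$.

\begin{lemma}
\label{lem:interpolate}
There is an integer $G=k^{O(kt)}$ with the following property. For every set $Q$ of fewer than $\Delta$ cells,
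one can assign to each line a polynomial of degree less than $h$, with integer coefficients of absolute value
at most $G$, so that the resulting sum in $V$ agrees with $d$ on $Q$.
\end{lemma}
\begin{proof}
We show by induction on $j\le t$ that any Boolean array on $[k]^j$ can be matched on any set $Q$ of fewer than
$h^j$ cells, using coefficients in $(k!)^{-j}\bZ$ of absolute value $k^{O(kj)}$. For $j=0$ the set is empty.

For $j\ge1$, call a line in direction $j$ \emph{heavy} if it has at least $h$ cells of $Q$. There are fewer than
$h^{j-1}$ heavy lines. In each of the $k$ slices with fixed $j$-th coordinate, use induction to match the array on
the cells that lie on heavy lines. On each remaining line in direction $j$, correct the error at its fewer than
$h$ cells of $Q$ by Lagrange interpolation. Each Lagrange denominator divides $(a-1)!\,(k-a)!$ for some $a\in[k]$,
and so divides $k!$. The bound on the coefficients grows by a factor $k^{O(k)}$. This completes the induction.
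Apply the case $j=t$ to $d_0$ and multiply by $(k!)^t$.
\end{proof}

Let $b\in V$ be the sum of one random polynomial of degree less than $h$ on each line, with all $N/10$ coefficients
independent and uniform in $[100NG]$. Let $\mathcal I$ be the event that every coefficient lies in
$(G,100NG-G]$. Then $\bP[\mathcal I]\ge 0.998$. If $E$ is a set of arrays for which membership depends on fewer than
$\Delta$ cells, then
\begin{equation}
\label{eq:shift}
\bP[b+d\in E]\ \ge\ \bP[b\in E\text{ and }\mathcal I] \,.
\end{equation}
To see this, apply Lemma \ref{lem:interpolate} to those cells. Subtracting the coefficients that it provides maps the
outcomes on the right injectively to outcomes on the left.

\subsection{The Distribution and the Functions}
The entries of $b$ and $b+d$ are integers in $[0,2^L)$ for some $L=\Theta(kt\log k)$. We encode them over a small
alphabet. Take $A$ from Lemma \ref{lem:matrix} with $m_*=10L$, and let $Z=\ker A\subseteq\bR^m$. By (A2), the nonzero
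vectors of $Z$ have weight greater than $\delta m$.

By (A5), some set of at least $2^{m/2}$ vectors in $\zo^m$ has a common image under $A$. By Proposition
\ref{prop:sauer}, this set takes all patterns on some coordinates $i_0,\dots,i_{L-1}$. For each integer $0\le a<2^L$,
choose a member $v^{(a)}$ with the binary digits of $a$ on those coordinates. Define
\[
\enc(a)=v^{(a)}-v^{(0)}\in Z\cap\{0,\pm1\}^m \,,\qquad \val(v)=\sum_{l<L}2^lv_{i_l} \,.
\]
Then $\val$ is linear and $\val(\enc(a))=a$. We apply both maps to arrays cell by cell. Write $Z^N$ for the space of
arrays $c=(c_p)$ with an entry $c_p\in Z$ in each cell $p$, and in this section let
\[
W=\{c\in Z^N:\val(c)\in V\} \,.
\]
Our domain is $W^*\times\bR$, where $W^*$ is the dual space. Its dimension is at most $Nm+1\le k^{t+2}\le n$. The
halfspaces on it are the functions $\sign(x(c)+\lambda y+\theta)$ of $(x,y)$, for $c\in W$ and $\lambda,\theta\in\bR$.

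\begin{definition}[Short Functionals]
An \emph{extension} of $x\in W^*$ is a linear functional $c\mapsto\sum_px_p(c_p)$ on $Z^N$ that agrees with $x$ on $W$.
Its \emph{support} is $\{p:x_p\ne0\}$. We call $x$ \emph{short} if it has an extension supported on fewer than
$\Delta/3$ cells, and we denote that extension by $\hat x$.
\end{definition}

The functionals on $Z^N$ that vanish on $W$ are exactly $c\mapsto\inn{u,\val(c)}$ for $u\in\cC^{\otimes t}$. A nonzero
one is supported on at least $\Delta$ cells, so $\hat x$ is unique. The coordinate functionals
$x_{p,i}:c\mapsto c_{p,i}$ are short.

Choose $\tau>0$ so small that, for every set $T$ of coordinates $(p,i)$, any vector in $\{0,\pm1\}^T$ within
$\ell_\infty$ distance $\tau$ of the projection of $W$ onto $T$ belongs to that projection. This is possible because
there are finitely many such sets and vectors. Let $\mu$ be the distribution of
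\[
(\eta\,x_{p,i},\ -\eta a+\eta'\tau) \,,
\]
where $p\in[k]^t$, $i\in[m]$, $a\in\{0,\pm1\}$ and $\eta,\eta'\in\pmset$ are uniform and independent.

For a line $\ell$, let $W_\ell\subseteq W$ consist of the arrays $c\in Z^N$ that vanish off $\ell$ and have
$\val(c)\in H_\ell$. Independently of $b$, declare each line \emph{noisy} independently with probability
$\gamma=1/(2000t)$. Let $g\in W$ be the sum, over the noisy lines $\ell$, of independent standard Gaussian vectors in
$W_\ell$. We define two random functions. If $x(g)\ne0$, set $f_\yes(x,y)=f_\no(x,y)=\sign(x(g))$. If $x(g)=0$, set
\[
f_\yes(x,y)=\sign\big(x(\enc(b))+y\big) \,,\qquad
f_\no(x,y)=\begin{cases}
\sign\big(\hat x(\enc(b+d))+y\big) & \text{if $x$ is short,}\\
1 & \text{otherwise.}
\end{cases}
\]

\begin{lemma}
\label{lem:realreduction}
Let $\epsilon_1=\delta/240$. Any $\epsilon_1$-tester over $(W^*\times\bR,\mu)$ with finitely many queries accepts
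$f_\yes$ with probability at least $2/3$, and accepts $f_\no$ with probability at most $1/3+0.01$.
\end{lemma}
\begin{proof}
Fix $g$ and $b$. The function $f_\yes$ is the pointwise limit, as $\lambda\to\infty$, of the halfspaces
$\sign(\lambda x(g)+x(\enc(b))+y)$. For each setting of its coins, the tester therefore behaves on $f_\yes$ as it does
on these halfspaces for all large $\lambda$. The first claim follows by bounded convergence.

Call a cell \emph{clean} if it lies on no noisy line. Each cell fails to be clean with probability at most
$t\gamma=1/2000$. So with probability at least $0.99$, all but at most $N/20$ cells are clean. It suffices to show that
$f_\no$ is then $\epsilon_1$-far from all halfspaces.

Let $c=\enc(b+d)$, and suppose $\sign(x(c')+\lambda y+\theta)$, with $c'\in W$, is within distance $\epsilon_1$ of
$f_\no$. Call $(p,i)$ \emph{spoiled} if this halfspace errs on one of the $12$ points of $\mu$ generated from $(p,i)$.
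At most a $12\epsilon_1=\delta/20$ fraction of the coordinates are spoiled. Hence at most $N/20$ cells have more than
$\delta m$ spoiled coordinates.

Let $T$ be the set of unspoiled coordinates in clean cells. For $(p,i)\in T$ and $a=c_{p,i}$, the point
$(\eta x_{p,i},-\eta a+\eta'\tau)$ has label $\eta'$. The halfspace is correct on these four points, so $\lambda>0$ and
$|\theta\pm(c'_{p,i}-\lambda c_{p,i})|\le\lambda\tau$ for both signs. Thus $|c'_{p,i}/\lambda-c_{p,i}|\le\tau$. By the choice of
$\tau$, some $c''\in W$ agrees with $c$ on $T$.

In at least $9N/10$ cells, the vector $c''_p-c_p\in Z$ has weight at most $\delta m$, and so is zero. Therefore
$\val(c'')-b\in V$ agrees with $d$ on at least $9N/10$ cells. This contradicts the choice of $d$.
\end{proof}

\subsection{Queries That Avoid the Noise}
Say that $x\in W^*$ \emph{touches} a line $\ell$ if it does not vanish on $W_\ell$. A fixed $x$ that touches a noisy line
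has $x(g)\ne0$ almost surely. So the informative queries touch few lines, and we show that they depend on few cells.

\begin{lemma}
\label{lem:short}
There is $\Gamma=k^3t^{O(t^2)}$ with the following property. Let $\cL$ be a set of lines with $\Gamma|\cL|<\Delta/3$.
Then every $x$ that touches only lines in $\cL$ is short, and the supports of all the corresponding $\hat x$ lie in a
common set of fewer than $\Delta/3$ cells.
\end{lemma}
\begin{proof}
Take any extension $(x_p)$ of $x$. Call a cell \emph{covered} if it lies on a line of $\cL$. There are at most $k|\cL|$
covered cells. An array supported on a single cell $p$, with $\val(c_p)=0$, belongs to $W_\ell$ for every line $\ell$
through $p$. So if $p$ is not covered, then $x_p$ vanishes on $Z\cap\ker(\val)$, and $x_p=u_p\val$ for some $u_p\in\bR$.
Set $u_p=0$ on the covered cells.

If a line $\ell$ has no covered cell, then $x$ vanishes on $W_\ell$, so the restriction of $u$ to $\ell$ is in
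$H^\perp=\cC$. This accounts for all but at most $tk|\cL|$ lines. By Proposition \ref{prop:tensor} with $k/h=10t$, the array
$u$ differs from some $u'\in\cC^{\otimes t}$ in at most $k^3t^{O(t^2)}|\cL|$ cells. Subtracting $\inn{u',\val(\cdot)}$ gives an
extension of $x$ supported on those cells and the covered ones. There are at most $\Gamma|\cL|$ of these, so $x$ is short.

The functionals touching only lines in $\cL$ form a vector space, and $x\mapsto\hat x$ is linear on it. Indeed,
$\hat x+\widehat{x'}-\widehat{x+x'}$ vanishes on $W$ and is supported on fewer than $\Delta$ cells, so it is zero. The
$\hat x$ therefore form a real vector space. The support of a generic member is the union of all their supports, and it
has fewer than $\Delta/3$ cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose an $\epsilon_1$-tester makes $q$ queries, where $1\le q<\gamma\Delta/(30\Gamma)$. Fix its coins. Call a query $(x,y)$
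\emph{quiet} if $x(g)=0$. A \emph{transcript} $T$ records the answer to each query and whether it was quiet. There are at most
$4^q$ transcripts. Each one determines the queries, the decision, and the set $\cL(T)$ of lines touched by its quiet queries.

Except on an event of probability zero, $T$ can occur only when no line in $\cL(T)$ is noisy. So $f_\yes$ produces $T$ with
probability at most $(1-\gamma)^{|\cL(T)|}$. The transcripts with $|\cL(T)|>10q/\gamma$ thus have total probability at most
$4^qe^{-10q}<0.001$.

Let $T$ be any other transcript. By Lemma \ref{lem:short}, its quiet queries are short, and their extensions $\hat x$ are
supported in a common set $Q$ of fewer than $\Delta$ cells. Let $N_T$ be the event, depending only on $g$, that exactly the queries
marked quiet in $T$ are quiet and that the others have the recorded answers. Let $E_T$ be the set of arrays $v$, with integer entries in
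$[0,2^L)$, for which $\sign(\hat x(\enc(v))+y)$ is the recorded answer to every quiet query $(x,y)$. Membership in $E_T$ depends only
on $v_Q$.

The function $f_\no$ produces $T$ exactly when $N_T$ holds and $b+d\in E_T$. Since $\enc(b)\in W$, the function $f_\yes$ produces $T$
exactly when $N_T$ holds and $b\in E_T$. By \eqref{eq:shift} and the independence of $g$ and $b$,
\[
\bP[f_\no\text{ produces }T]\ \ge\ \bP[f_\yes\text{ produces }T\text{, and }\mathcal I] \,.
\]
Summing over these $T$ that accept, and averaging over the coins, gives
\[
\bP[\text{accept }f_\no]\ \ge\ \bP[\text{accept }f_\yes]-0.003 \,.
\]
This contradicts Lemma \ref{lem:realreduction}. Hence
\[
q\ \ge\ \frac{\gamma\Delta}{30\Gamma}=\frac{N}{k^3t^{O(t^2)}} \,.
\]
The maximality of $k$ gives $(2k)^{t+2}>n$, so $N\ge n/(2^{t+2}k^2)$. Therefore
\[
q\ \ge\ \frac{n}{k^5t^{O(t^2)}}=n\cdot2^{-O((\log n)^{2/3}\log\log n)} \,. \qedhere
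\]
\end{proof}

\begin{thebibliography}{CFHPS26}

\bibitem[AR01]{AR01}
Michael Alekhnovich and Alexander Razborov.
Lower bounds for polynomial calculus: non-binomial case. In \emph{FOCS}, 2001.

\bibitem[BBBY12]{BBBY12}
Maria-Florina Balcan, Eric Blais, Avrim Blum, and Liu Yang.
Active property testing. In \emph{FOCS}, 2012.

\bibitem[BFH21]{BFH21}
Eric Blais, Renato Ferreira Pinto Jr., and Nathaniel Harms.
VC dimension and distribution-free sample-based testing. In \emph{STOC}, 2021.

\bibitem[BHMZ20]{BHMZ20}
Olivier Bousquet, Steve Hanneke, Shay Moran, and Nikita Zhivotovskiy.
Proper learning, Helly number, and an optimal SVM bound. In \emph{COLT}, 2020.

\bibitem[BHR05]{BHR05}
Eli Ben-Sasson, Prahladh Harsha, and Sofya Raskhodnikova.
Some 3CNF properties are hard to test. \emph{SIAM Journal on Computing}, 35(1), 2005.

\bibitem[BS06]{BS06}
Eli Ben-Sasson and Madhu Sudan.
Robust locally testable codes and products of codes.
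\emph{Random Structures \& Algorithms}, 28(4), 2006.

\bibitem[CFHPS26]{CFHPS26}
Xi Chen, Renato Ferreira Pinto Jr., Nathaniel Harms, Shyamal Patel, and Rocco Servedio.
Distribution-free halfspace testing with samples. arXiv:2608.11346, 2026.

\bibitem[CFHS26]{CFHS26}
Xi Chen, Renato Ferreira Pinto Jr., Nathaniel Harms, and Rocco Servedio.
Distribution-robust halfspace testing. arXiv:2611.27062, 2026.

\bibitem[CP22]{CP22}
Xi Chen and Shyamal Patel.
Distribution-free testing for halfspaces (almost) requires PAC learning. In \emph{SODA}, 2022.

\bibitem[CX16]{CX16}
Xi Chen and Jinyu Xie.
Tight bounds for the distribution-free testing of monotone conjunctions. In \emph{SODA}, 2016.

\bibitem[Das04]{Das04}
Sanjoy Dasgupta. Analysis of a greedy active learning strategy. In \emph{NIPS}, 2004.

\bibitem[Erd45]{Erd45}
Paul Erd\H{o}s. On a lemma of Littlewood and Offord.
\emph{Bulletin of the American Mathematical Society}, 51, 1945.

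\bibitem[GGR98]{GGR98}
Oded Goldreich, Shafi Goldwasser, and Dana Ron.
Property testing and its connection to learning and approximation.
\emph{Journal of the ACM}, 45(4), 1998.

\bibitem[GS09]{GS09}
Dana Glasner and Rocco Servedio.
Distribution-free testing lower bounds for basic Boolean functions.
\emph{Theory of Computing}, 5, 2009.

\bibitem[Har19]{Har19}
Nathaniel Harms. Testing halfspaces over rotation-invariant distributions.
In \emph{SODA}, 2019. arXiv:1811.00139.

\bibitem[MORS10]{MORS10}
Kevin Matulef, Ryan O'Donnell, Ronitt Rubinfeld, and Rocco Servedio.
Testing halfspaces. \emph{SIAM Journal on Computing}, 39(5), 2010.

\bibitem[RS17]{RS17}
Oded Regev and Noah Stephens-Davidowitz. An inequality for Gaussians on lattices.
\emph{SIAM Journal on Discrete Mathematics}, 31(2), 2017. arXiv:1502.04796.

\bibitem[Sau72]{Sau72}
Norbert Sauer. On the density of families of sets.
\emph{Journal of Combinatorial Theory, Series A}, 13, 1972.

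\bibitem[She72]{She72}
Saharon Shelah. A combinatorial problem; stability and order for models and theories in
infinitary languages. \emph{Pacific Journal of Mathematics}, 41, 1972.

\bibitem[SS96]{SS96}
Michael Sipser and Daniel Spielman. Expander codes.
\emph{IEEE Transactions on Information Theory}, 42(6), 1996.

\bibitem[Vid15]{Vid15}
Michael Viderman. A combination of testability and decodability by tensor products.
\emph{Random Structures \& Algorithms}, 46(3), 2015.

\end{thebibliography}

\appendix
\section{Appendix: Proofs of the Preliminaries}
Proposition \ref{prop:rs} is stated in \cite{RS17} for lattices of full rank, and tensor codes are usually studied over
finite fields. The original arguments apply in our setting, and we reproduce them here.

\begin{proof}[Proof of Proposition \ref{prop:rs}]
For $z\in\bR^m$, let $\Theta(z)$ be the vector indexed by the cosets $S$ of $2\Lambda$ in $\Lambda$, with entries
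$\Theta(z)_S=\sum_{v\in S}\sqrt{\rho(v+z)}$. The map $(u,u')\mapsto(u+u',u-u')$ is a bijection from $\Lambda^2$ onto the pairs of
lattice vectors that lie in a common coset. By the parallelogram law,
\[
\rho(\Lambda+x)\rho(\Lambda+y)=\inn{\Theta(x+y),\Theta(x-y)} \,.
\]
Taking $y=0$ shows that $\|\Theta(z)\|_2^2=\rho(\Lambda)\rho(\Lambda+z)$. The Cauchy--Schwarz inequality now gives
\[
\rho(\Lambda+x)\rho(\Lambda+y)\le\rho(\Lambda)\sqrt{\rho(\Lambda+x+y)\rho(\Lambda+x-y)} \,,
\]
and we bound the geometric mean by the arithmetic mean.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tensor}]
Call a line \emph{bad} if the restriction of the array $u$ to it is not in $\cC$. We show that an array on $[k]^j$ with $z$ bad
lines is within $\Gamma_jz$ cells of $\cC^{\otimes j}$, where $\Gamma_2=k^2$ and $\Gamma_j=3j^2(k/h)^j\,\Gamma_{j-1}$. The case
$j=2$ is trivial, so let $j\ge3$.

A \emph{slice} is a set of cells obtained by fixing one coordinate. For each slice $S$, let $u^S$ be a member of
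$\cC^{\otimes(j-1)}$ that differs from $u$ in the fewest cells of $S$. Let $E$ be the total number of these differences over all
slices. Each line lies in $j-1$ slices, so by induction $E\le j\,\Gamma_{j-1}z$. Call a cell \emph{disputed} if $u^S$ and $u^{S'}$
differ there for two slices $S,S'$ through it. There are at most $E$ disputed cells. Call a slice \emph{heavy} if it has at least
$h^{j-1}/2$ disputed cells. There are at most $2jE/h^{j-1}$ heavy slices, and they cover at most $2jE(k/h)^{j-1}$ cells.

Every disputed cell $p$ lies in a heavy slice. Indeed, suppose $u^S$ and $u^{S'}$ differ at $p$, and take a line through $p$ in
$S\cap S'$. They differ in at least $h$ cells of this line. For each such cell, let $S''$ be the slice through it that is
perpendicular to the line. Then $u^{S''}$ disagrees there with $u^S$ or with $u^{S'}$. So one of the two, say $u^S$, disagrees with
$u^{S''}$ for at least $h/2$ of these parallel slices. Each difference is a nonzero member of $\cC^{\otimes(j-2)}$ on $S\cap S''$, and so
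has weight at least $h^{j-2}$. Thus $S$ is heavy.

The cells outside the heavy slices form a product set $P_1\times\dots\times P_j$ on which the arrays $u^S$ agree with each other.
Along every line in direction $i$, their common value lies in the projection $\cC_i$ of $\cC$ onto $P_i$. It therefore lies in
$\cC_1\otimes\dots\otimes\cC_j$, and is the restriction of a member of $\cC^{\otimes j}$. That member differs from $u$ in at most
$E+2jE(k/h)^{j-1}\le\Gamma_jz$ cells.
\end{proof}

\end{document}
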